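\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\pp}{\mathfrak p}
\newcommand{\back}{\backslash}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{On the comparison of rings of special cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this note, we give an elementary proof of Kudla's comparison theorem for rings of special cycles, \cite[Theorem~B]{K3}. Let $V$ be a quadratic space over a totally real field, with signature $(m,2)$ at $d_+$ real places and $(m+2,0)$ at the others. The cohomology classes of the special cycles on the Shimura variety of $V$, taken modulo the radical of their intersection pairing, form a ring $\SC^\bullet(V)$. The theorem says that this ring and its pairing are determined by the finite ad\`elic space $V(\A_f)$, even though the dimension $md_+$ of the variety is not.

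The proof in \cite{K3} is automorphic. It represents the cycles by the theta forms of \cite{KM}, applies the Siegel--Weil formula of \cite{KR} outside the range of absolute convergence, and matches the resulting Eisenstein series. A recent account of these methods is \cite{BZ}. In the introduction to \cite{K3}, Kudla asks for a direct geometric argument.

The argument given here has two steps. First, the special cycles attached to the two spaces are sums of smaller Shimura varieties, and these sums correspond term by term. This reduces the theorem to an equality of volumes. Second, corresponding terms of dimension zero come from the same class group of the same torus. So the two varieties have equally many special points, apart from a factor $2^{d_+}$ for orientations, and a Riemann sum recovers the volume of each variety from its numbers of special points. We need no automorphic forms, no mass formula, and no evaluation of a Tamagawa number.

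The ingredients have classical sources. The decomposition of weighted cycles into Shimura subvarieties is from \cite{K1}, and its zero-dimensional case is modeled on Eichler's count of embeddings of quadratic orders. Averaging class numbers by counting lattice points goes back to Gauss and Dirichlet. Arguments of this kind determine the mass in \cite{Siegel}, \cite{Weil} and \cite{ERS}. The idea of comparing the volumes of two inner forms through their common subgroups, without computing either, is familiar from the trace formula, \cite{Kottwitz}. Lemma~\ref{real} combines a case of Hirzebruch's proportionality principle, \cite{Hirzebruch}, with the Blaschke--Petkantschin formula, \cite[\S7.2]{SW}.

\subsection{Background}\label{background}
Let $F$ be totally real of degree $d$, with set of real places $\Sigma$, ad\`eles $\A$ and finite ad\`eles $\A_f$. Call a quadratic space $V$ over $F$ of dimension $m+2\ge2$ \emph{admissible} if it is anisotropic, has signature $(m,2)$ at the places in a subset $\Sigma_+\subset\Sigma$, and is positive definite at the other real places. Put $d_+=|\Sigma_+|$. We allow $0\le d_+\le d$; anisotropy is automatic if $d_+<d$. For $x\in V^n$, let $Q(x)=\frac12((x_k,x_l))\in\Sym_n(F)$, and let $U(x)$ be the span of the components of $x$.

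Let $G=\SO(V)$. We quote the following facts; see \cite{OM} for (a)--(c) and \cite{Borel} for (d).
\begin{itemize}
\item[(a)] (Witt.) Over $F$ or a completion of $F$, an isometry between nondegenerate subspaces of $V$ extends to $V$. If the subspaces are proper, the extension can be corrected by a reflection to have determinant $1$.
\item[(b)] (Hasse--Minkowski, Hilbert.) A nondegenerate space embeds in $V$ if it does so at every place. An element of $F$ that is a square at all finite places is a square. The product of the local Hasse invariants of $V$ is $1$.
\item[(c)] At a prime $\pp\nmid2$, a unimodular lattice has an orthogonal basis and is determined by its rank and determinant.
\item[(d)] Since $V$ is anisotropic, $G(F)\back G(\A)$ is compact.
\end{itemize}

For $\s\in\Sigma_+$, the space of oriented negative planes in $V_\s$ is
$$D_\s=\{\,w\in V_\s\otimes\C\mid (w,w)=0,\ (w,\bar w)<0\,\}/\C^\times .$$
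Let $\omega_\s$ be the Chern form of its tautological line bundle $\mathcal L_\s$ for the metric $-(w,\bar w)$. Put
$$D=D(V)=\prod_{\s\in\Sigma_+}D_\s,\qquad \omega=\bigwedge_{\s\in\Sigma_+}\omega_\s,\qquad S_K=S_K(V)=G(F)\back D\times G(\A_f)/K .$$
We always take the compact open subgroup $K$ to be \emph{small}, meaning that $K=\prod_\pp K_\pp$ with at least one factor torsion free. Such subgroups are cofinal, and $S_K$ is then a compact complex manifold. Let $\mathbf c=(-1)^{d_+}[\omega]\in H^{2d_+}(S_K,\C)$.

Let $1\le n\le m$, let $T\in\Sym_n(F)$, and put $V_T=\{x\in V^n\mid Q(x)=T\}$. Suppose that $T$ is totally positive semidefinite, written $T\ge0$, of rank $r$. For $x\in V_T$, anisotropy gives $U(x)\simeq F^n/\ker T$. Thus $U(x)$ is totally positive definite of dimension $r$, and $x^\perp$ is admissible with the same set $\Sigma_+$. Consider
$$\mathcal Z_T=G(F)\back\{\,(x,z,gK)\mid x\in V_T,\ z\in D(x^\perp),\ g\in G(\A_f)\,\}\longrightarrow S_K .$$
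For a $K$-invariant Schwartz function $\ph\in S(V(\A_f)^n)$, give each component of $\mathcal Z_T$ the weight $\ph(g^{-1}x)$. Finitely many weights are nonzero. The \emph{special cycle class}
$$Z_V(T,\ph)\in H^{2nd_+}(S_K,\C)$$
is the pushforward of the weighted fundamental class, multiplied by $\mathbf c^{n-r}$. It is zero by definition if $T\not\ge0$. Written out over each component of $S_K$, this is the definition of \cite{K1}, \cite{K2}. The classes are compatible with pullback, and we pass to the limit over $K$. For $n_1+n_2\le m$, they satisfy the product formula
\begin{equation}\label{product}
Z_V(T_1,\ph_1)\cdot Z_V(T_2,\ph_2)=\sum_{T=\left(\begin{smallmatrix}T_1&*\\ *&T_2\end{smallmatrix}\right)}Z_V(T,\ph_1\otimes\ph_2),
\end{equation}
in which almost all terms vanish, \cite[Proposition~5.2]{K2}.

Let $\SC^0(V)^\natural=\C\cdot1$, and let $\SC^n(V)^\natural$ be the span of the $Z_V(T,\ph)$ with $T$ of size $n$. By \eqref{product}, $\bigoplus_{n=0}^m\SC^n(V)^\natural$ is a graded ring, products of degree greater than $m$ being zero. For $m\ge1$, let $\tau(V)$ be the Tamagawa volume of $G(F)\back G(\A)$. The degree map of \cite[\S2.1]{K3} vanishes for $n<m$, and for $n=m$ it is
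\begin{equation}\label{degree}
\deg\eta=\tau(V)\int_{S_K}\eta\ \Big/\int_{S_K}\omega^m .
\end{equation}
The ring $\SC^\bullet(V)$ is the quotient by the radical of the form $\langle\eta_1,\eta_2\rangle=\deg(\eta_1\eta_2)$. We write $z_V(T,\ph)$ for the image of $Z_V(T,\ph)$.

\begin{rem}
In \cite{K3} the group is $\mathrm{GSpin}(V)$. If a level $\tilde K$ has small image $K$, then its Shimura variety is a covering of $S_K$ with finite group $F^\times\back\A_f^\times/(\tilde K\cap\A_f^\times)$. The special cycles and $\omega$ are pulled back from $S_K$. Pullback is injective on cohomology and preserves \eqref{degree}, so the ring and its inner product are the same.
\end{rem}

\subsection{Results}
Let $V$ and $V'$ be admissible spaces of dimension $m+2$, and suppose given an isometry $V(\A_f)\simeq V'(\A_f)$. We use it to identify Schwartz functions and compact open subgroups for the two spaces.

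\begin{theo}\label{main}
For $m\ge1$, there is an isomorphism of graded rings
$$\SC^\bullet(V)\overset{\sim}{\longrightarrow}\SC^\bullet(V'),\qquad z_V(T,\ph)\longmapsto z_{V'}(T,\ph),$$
and it preserves the inner products.
\end{theo}

Theorem~B of \cite{K3} is the case $1\le d_+(V),d_+(V')<d$. The case $d_+(V')=0$ is the comparison with the combinatorial ring in \cite[\S4.5]{K3}. The Eisenstein series formula from which Kudla deduces these results, his Theorem~A, is neither used nor reproved here.

The volume statement behind Theorem~\ref{main} concerns the \emph{mass}
$$M(V,K)=2^{-d_+}\int_{S_K}\omega^m .$$

\begin{theo}\label{mass}
For $m\ge0$ and every small $K$, we have $M(V,K)=M(V',K)$.
\end{theo}

This equality could also be extracted from Siegel's mass formula. We prove it directly.

\subsection{Outline of contents}
In Section~\ref{sec2}, we express the degree of a special cycle as a sum of masses. Both theorems are proved in Section~\ref{sec3}, and Section~\ref{sec4} identifies the ring for $d_+=0$. Formula \eqref{product} is already needed to define $\SC^\bullet(V)$. We nevertheless include a short proof in Section~\ref{sec5}, so that only definitions are taken from \cite{K1}, \cite{K2} and \cite{K3}.

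\section{Volumes and intersection numbers}\label{sec2}

\subsection{Measures}
For \emph{every} $\s\in\Sigma$, let $X_\s$ be the manifold of positive definite $m$-dimensional subspaces $P\subset V_\s$. In either signature, $G(F_\s)$ acts transitively on $X_\s$ with stabilizer $\mathrm S(\mathrm O(m)\times\mathrm O(2))$. Given $P$, choose an orthonormal basis $e=(e_1,\dots,e_m)$ of $P$ and an orthogonal basis $f=(f_1,f_2)$ of $P^\perp$ with $(f_1,f_1)=(f_2,f_2)=\pm1$. Subspaces near $P$ are graphs of maps $e_k\mapsto\xi_kf_1+\eta_kf_2$. Define an invariant measure on $X_\s$ by giving its density at $P$:
$$dP=b_m^{-1}\prod_{k=1}^m d\xi_k\,d\eta_k,\qquad b_m=\frac{(2\pi)^m}{m!}.$$
On $V_\s$ we use the Lebesgue measure for which the basis $(e,f)$ spans a box of volume $1$.

\begin{lem}\label{real}
{\rm(i)} If $\s\notin\Sigma_+$, then $\vol(X_\s)=1$.

{\rm(ii)} If $\s\in\Sigma_+$, the double covering $D_\s\to X_\s$, $z\mapsto z^\perp$, pulls $dP$ back to $\omega_\s^m$.

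{\rm(iii)} Let $m\ge1$ and $h\in C_c(\Sym_m(\R)_{>0})$, extended by zero. In either signature, the image of the measure $h(Q(x))\,dx$ on $V_\s^m$ under $x\mapsto U(x)$ is $I(h)\,dP$, where
$$I(h)=b_m\int_{\mathrm{Mat}_m(\R)}h(\tfrac12\,{}^t\!AA)\,\det(A)^2\,dA .$$
\end{lem}

\begin{proof}
(i) The orthonormal pairs $(f_1,f_2)$ form a space of volume $\vol(S^{m+1})\vol(S^m)=4\pi b_m$. Its volume element is $d\theta\prod d\xi_k\,d\eta_k$, where $\theta$ is the angle of rotation in $P^\perp$. Its fibers over $X_\s$ are pairs of circles, of total length $4\pi$.

(ii) A holomorphic chart at the point $f_1+if_2$ is
$$w(\zeta)=f_1+if_2+\sum_k\zeta_ke_k+\tfrac14\Big(\sum_k\zeta_k^2\Big)(f_1-if_2).$$
To first order, the covering map is given by $\zeta_k=\xi_k+i\eta_k$. Since $-(w,\bar w)=2-|\zeta|^2+O(|\zeta|^4)$, at $\zeta=0$ we have
$$\omega_\s=-\frac{i}{2\pi}\,\partial\bar\partial\log\big(-(w,\bar w)\big)=\frac1{2\pi}\sum_kd\xi_k\wedge d\eta_k .$$
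Now take the $m$-th power.

(iii) Write $x=eA+fB$ with $A\in\mathrm{Mat}_m(\R)$ and $B\in\mathrm{Mat}_{2,m}(\R)$. Near the fiber over $P$, the space $U(x)$ is the graph of $Y=BA^{-1}$, and $dx=dA\,dB=\det(A)^2\,dA\,dY$. On that fiber, $Y=0$, $dY=b_m\,dP$ and $Q(x)=\frac12\,{}^t\!AA$. Integrate over $A$.
\end{proof}

Put $X=\prod_{\s\in\Sigma}X_\s$, and write
$$G(\A_f)=\bigsqcup_jG(F)g_jK,\qquad\Gamma_j=G(F)\cap g_jKg_j^{-1}.$$
The finitely many groups $\Gamma_j$ are torsion free, discrete and cocompact in $\prod_\s G(F_\s)$. So they act freely on $X$ and on $X_+=\prod_{\s\in\Sigma_+}X_\s$. Over $\Gamma_j\back X_+$, the space $\Gamma_j\back D$ is a covering of degree $2^{d_+}$, and $\Gamma_j\back X$ is a bundle whose fibers have volume $1$. Thus (i) and (ii) give
\begin{equation}\label{massX}
M(V,K)=\sum_j\vol(\Gamma_j\back X).
\end{equation}

The next lemma accounts for the normalization in \eqref{degree}.

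\begin{lem}\label{tam}
For $m\ge1$, the ratio $\tau(V)/M(V,K)$ depends only on $V(\A_f)$ and $K$.
\end{lem}

\begin{proof}
An $F$-basis $\{A_k\}$ of the Lie algebra of the semisimple group $G$ determines a Haar measure on each $G(F_v)$. Tamagawa measure is by definition their product, times a constant depending only on $F$ and $m$. Multiply the measure at $v$ by $|\det(\frac12\tr A_kA_l)|_v^{1/2}$ and call the result $\mu_v$. The product over all $v$ is unchanged. Each $\mu_v$ is independent of the basis, even of an $F_v$-basis, and so depends only on $V_v$.

At a real place, let $\{u_k\}$ be the basis $(e,f)$. The maps $y\mapsto(y,u_k)u_l-(y,u_l)u_k$, for $k<l$, are orthogonal for the form $\frac12\tr AB$ and have norms $\pm1$. Those involving one $e$ and one $f$ project to the vectors $\partial/\partial\xi_k$ and $\partial/\partial\eta_k$. The others are, up to sign, the standard basis of $\mathfrak{so}(m)\oplus\mathfrak{so}(2)$. Hence the image of $\mu_\s$ on $X_\s$ is $b_m\vol(\mathrm S(\mathrm O(m)\times\mathrm O(2)))\,dP$ in either signature. By \eqref{massX},
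$$\tau(V)=C\,M(V,K)\prod_\pp\mu_\pp(K_\pp),$$
where $C$ depends only on $F$ and $m$.
\end{proof}

\subsection{Degree formulas}
Let $m\ge1$ and fix $K$. For $T\in\Sym_m(F)_{\ge0}$ of rank $r$ and $K$-invariant $\ph$, put
$$R_V(T,\ph)=2^{-d_+}\int_{\mathcal Z_T}\ph(g^{-1}x)\,\omega^{m-r}.$$
By the definitions,
\begin{equation}\label{degR}
\deg Z_V(T,\ph)=(-1)^{(m-r)d_+}\cdot\frac{\tau(V)}{M(V,K)}\cdot R_V(T,\ph).
\end{equation}

\begin{lem}\label{unfold}
Suppose that $x\in V_T$. Let $W=x^\perp$, and let $G_x=\SO(W)$ be the stabilizer of $x$. Then
\begin{equation}\label{sum}
R_V(T,\ph)=\sum_{g\in G_x(\A_f)\back G(\A_f)/K}\ph(g^{-1}x)\,M\big(W,\,G_x(\A_f)\cap gKg^{-1}\big).
\end{equation}
\end{lem}

\begin{proof}
By (a), $G(F)$ is transitive on $V_T$, so $\mathcal Z_T=G_x(F)\back D(W)\times G(\A_f)/K$. Split $G(\A_f)/K$ into $G_x(\A_f)$-orbits. The orbit of $gK$ contributes the variety attached to $W$ at the level $G_x(\A_f)\cap gKg^{-1}$, which is again small. The metrized bundles $\mathcal L_\s$ restrict to those of $W$, and hence so does $\omega$.
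\end{proof}

\section{Comparison results}\label{sec3}

\subsection{Matching of cycles}
Let $m\ge1$, and let $T\in\Sym_m(F)_{\ge0}$ have rank $r$.

\begin{lem}\label{hasse}
The set $V_T$ is nonempty if and only if $V'_T$ is. If $x\in V_T$ and $x'\in V'_T$, then $x'=ax$ for some $a\in G(\A_f)$.
\end{lem}

\begin{proof}
The totally positive space $F^m/\ker T$ has dimension at most $m$, so it embeds in both $V$ and $V'$ at every real place. At the finite places the two spaces agree. The first claim follows from (b).

The rule $x\mapsto x'$ defines an isometry $U(x)\to U(x')$. By (a), it extends to some $a_\pp\in G(F_\pp)$ for each $\pp$. Fix lattices $L\subset V$ and $N\subset U(x)$, and let $N'\subset U(x')$ be the image of $N$. For almost all $\pp\nmid2$, the lattices $L_\pp$, $N_\pp$, $N'_\pp$ are unimodular, and $L_\pp$ contains the other two. These are then orthogonal summands, and their complements are unimodular of equal rank and determinant. By (c), the complements are isometric and have automorphisms of determinant $-1$. So we can take $a_\pp\in\SO(L_\pp)$ for almost all $\pp$.
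\end{proof}

\begin{cor}\label{match}
If Theorem~\ref{mass} holds for spaces of dimension $m-r+2$, then $R_V(T,\ph)=R_{V'}(T,\ph)$.
\end{cor}

\begin{proof}
If $V_T$ is empty, both sides vanish. Otherwise take $x$, $x'$ and $a$ as in Lemma~\ref{hasse}, and let $W$ and $W'$ be the complements of $x$ and $x'$. Since $a$ conjugates the stabilizer of $x$ to that of $x'$, the map $g\mapsto ag$ is a bijection between the index sets of the two sums \eqref{sum}. The weights agree because $(ag)^{-1}x'=g^{-1}x$. The masses agree because $a$ restricts to an isometry $W(\A_f)\simeq W'(\A_f)$ carrying one level to the other.
\end{proof}

\subsection{Counting special points}

\begin{proof}[Proof of Theorem~\ref{mass}]
Suppose first that $m=0$. By (b), $V$ and $V'$ have the same determinant. So both are lines over $E=F(\sqrt{-\det V})$, equipped with multiples of the norm form, and both special orthogonal groups are the norm one torus $E^1$. The isometry $V_\pp\simeq V'_\pp$ induces an automorphism of $E^1(F_\pp)$ which preserves characteristic polynomials. It therefore sends each element to itself or its inverse, and so preserves $K_\pp$. By \eqref{massX}, both masses equal the order of the same group $E^1(F)\back E^1(\A_f)/K$.

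Now let $m\ge1$. By the binary case and Corollary~\ref{match},
\begin{equation}\label{points}
R_V(T,\ph)=R_{V'}(T,\ph)\qquad\text{for all totally positive definite }T\in\Sym_m(F).
\end{equation}
We show that these numbers determine the mass.

Choose a $K$-stable integral lattice $\hat L\subset V(\A_f)$. Let $\ph$ be the characteristic function of $\hat L^m$, and put $L_j=V\cap g_j\hat L$. Let $\Delta$ be the index of $\hat L$ in its dual for the form $\tr_{F/\Q}(\ ,\ )$. The Gram determinant of $L_j$ for this form is $\pm\Delta$. Hence every $L_j$ has covolume $\Delta^{1/2}$ in $V_\infty=\prod_\s V_\s$.

For $T>0$ and $x\in V_T$, the set $D(x^\perp)$ has $2^{d_+}$ points. Also $U(x)$ defines a point of $X$, so $\Gamma_j$ acts freely on $V_T$. Therefore
$$R_V(T,\ph)=\sum_j\big|\Gamma_j\back(V_T\cap L_j^m)\big| .$$
Choose $\beta_j\in C_c(X)$ with $\sum_{\gamma\in\Gamma_j}\beta_j(\gamma P)=1$ for all $P\in X$, so that $\int_X\beta_j=\vol(\Gamma_j\back X)$. Choose $h$ as in Lemma~\ref{real}(iii) with $I(h)=1$, and put
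$$h_\infty(T)=\prod_\s h(T_\s),\qquad\Phi_j(x)=h_\infty(Q(x))\,\beta_j(U(x)),\qquad x\in V_\infty^m,$$
with $\Phi_j(x)=0$ unless $Q(x)>0$. On the open set $Q(x)>0$, the map $x\mapsto(Q(x),U(x))$ is a fiber bundle with compact fiber $\mathrm O(m)^d$. So $\Phi_j$ is continuous with compact support. For real $\lambda>0$, summing over each $\Gamma_j$-orbit gives
$$\sum_{T>0}h_\infty(\lambda^{-2}T)\,R_V(T,\ph)=\sum_j\sum_{x\in L_j^m}\Phi_j(\lambda^{-1}x).$$
The inner sums on the right are Riemann sums on a real vector space of dimension $dm(m+2)$. By Lemma~\ref{real}(iii) and \eqref{massX},
\begin{equation}\label{limit}
\lim_{\lambda\to\infty}\frac{\Delta^{m/2}}{\lambda^{dm(m+2)}}\sum_{T>0}h_\infty(\lambda^{-2}T)\,R_V(T,\ph)
=\sum_j\int_{V_\infty^m}\Phi_j=\sum_j\int_X\beta_j=M(V,K).
\end{equation}
The same formula holds for $V'$, with the same $\hat L$, $\Delta$ and $h$. By \eqref{points}, the left sides are equal.
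\end{proof}

\subsection{Comparison of the rings}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $T\in\Sym_m(F)_{\ge0}$, choose a small $K$ fixing $\ph$, and compare the three factors in \eqref{degR}. The real Hasse invariant of $V$ is $-1$ exactly at the places in $\Sigma_+$. So $d_+(V)\equiv d_+(V')\pmod 2$ by (b), and the signs agree. The second factors agree by Lemma~\ref{tam}. The third agree by Theorem~\ref{mass} and Corollary~\ref{match}, whatever the rank of $T$. Thus
$$\deg Z_V(T,\ph)=\deg Z_{V'}(T,\ph).$$
By \eqref{product}, the spanning families $\{1,z_V(T,\ph)\}$ and $\{1,z_{V'}(T,\ph)\}$, with $T$ now of any size $n\le m$, have the same inner products. The forms are nondegenerate, so a linear combination of either family vanishes exactly when it is orthogonal to every member of that family. The two families therefore satisfy the same linear relations, and matching them defines a graded linear isometry. It is multiplicative, since products on both sides are given by \eqref{product}.
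\end{proof}

\section{The case $d_+=0$}\label{sec4}

Nothing above requires $d_+>0$. If $V$ is totally positive definite, then $S_K=G(F)\back G(\A_f)/K$ is a finite set, $\omega=1$, and the groups $\Gamma_j$ are trivial. The class $Z_V(T,\ph)$ is the function
$$g\longmapsto\sum_{x\in V_T}\ph(g^{-1}x),$$
placed in degree $n$. The map \eqref{degree} integrates a function placed in degree $m$ against Tamagawa measure. Thus $\SC^\bullet(V)$ is the ring of representation numbers defined in \cite[\S4.3]{K3}, and Theorem~\ref{main} contains the comparison with it.

\section{The product formula}\label{sec5}

We prove \eqref{product} by means of Thom forms. This point of view comes from \cite{KM}; see also \cite{Br}. Since modularity is not needed, any invariant Thom form will do.

A vector $y\in V$ defines a holomorphic section $s_y=(y,\cdot\,)$ of the bundle $\mathcal C=\bigoplus_{\s\in\Sigma_+}\mathcal L_\s^\vee$, whose Euler class is $\mathbf c$. The invariant metrics and connections on the summands give an invariant Thom form $u$ on $\mathcal C$, supported in the unit disc bundle, \cite[\S6]{BT}. For $d_+=0$, take $u=1$. For any $T\in\Sym_n(F)$, put
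$$u(x)=s_{x_1}^*u\wedge\dots\wedge s_{x_n}^*u,\qquad u(T,\ph)=\sum_{x\in V_T}\ph(g^{-1}x)\,u(x).$$
The condition $\|s_y(z)\|\le1$ bounds the projections of $y$ to the negative planes $z_\s$. Together with the value $Q(y)$, it confines $y$ to a bounded subset of $V_\infty$, uniformly for $z$ in a compact set. So the sum is locally finite and defines a closed form on $S_K$. Since $u(x,y)=u(x)\wedge u(y)$, these forms satisfy \eqref{product}, with finitely many nonzero terms. It remains to see that $u(T,\ph)$ represents $Z_V(T,\ph)$.

Work on $\Gamma\back D$, where $\Gamma=\Gamma_j$. By local finiteness and compactness, only finitely many orbits $\Gamma x$ contribute, and each contributes the pushforward of a compactly supported form $u(x)$ on $\Gamma_x\back D$. This form represents the pullback of the Thom class of $\mathcal C^n$ by $s_x=(s_{x_1},\dots,s_{x_n})$, a class with support in the zero set of $s_x$.

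If $T\not\ge0$, the zero set is empty and the class vanishes. If $T\ge0$ has rank $r$, an element of $\mathrm{GL}_n(F)$, acting as an automorphism of the complex bundle $\mathcal C^n$, changes $s_x$ to $(s_y,0)$, where $y$ is a basis of $U(x)$. The section $s_y$ of $\mathcal C^r$ vanishes transversally along $D(x^\perp)$: in the charts of Lemma~\ref{real}(ii), its components are independent linear forms in $\zeta$. Thom classes are invariant under complex bundle automorphisms and multiplicative in direct sums. So the class is $[\Gamma_x\back D(x^\perp)]\cdot\mathbf c^{n-r}$, as required. \qed

\end{document}
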